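\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newenvironment{proof}{\par\smallskip\noindent{\bf Proof.} }{\hfill$\square$\par\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Global regularity and blow-up for Kelvin--Voigt wave models\\ with superquadratic stored energy}
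\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether regular solutions of the Kelvin--Voigt system
$u_{tt}-\Delta u_t-\dv DW(\nabla u)=h$, with $u$ taking values in $\R^N$, stay regular when the stored energy $W$ grows faster than quadratically. In two space dimensions they do. We prove this for large data, every $N$ and semiconvex energies of any polynomial growth, on the torus and, under a uniform ellipticity condition at infinity, in bounded domains. In three dimensions the corresponding statement is false. For every $p>2$ and every $k$ we construct, with $N$ large, a uniformly convex $C^k$ energy of growth $p$ and an unforced periodic solution with smooth data whose strain becomes infinite in finite time. The two-dimensional proof starts from a Lipschitz estimate in a norm weaker than the energy norm, of the kind used by Chueshov for strongly damped Kirchhoff equations.
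\end{abstract}

\section{Introduction}

Let $\Om$ be the torus $\T^d=(\R/2\pi\mathbb Z)^d$ or a bounded smooth domain in $\R^d$. We study the Kelvin--Voigt system of nonlinear viscoelasticity
\begin{equation}\label{eq}
\left\{\begin{array}{l}
u_{tt}-\Delta u_t-\dv DW(\nabla u)=h(t,x),\quad x\in\Om,\ t>0,\\[1mm]
u|_{\pa\Om}=0,\quad u(0)=u_0,\quad u_t(0)=u_1 .
\end{array}\right.
\end{equation}
The displacement $u$ takes values in $\R^N$, the stored energy $W$ is a function on $\R^{N\times d}$, and $h$ is a body force. On the torus the boundary condition is void.

The damping smooths the velocity but not the strain $\nabla u$. The global regularity problem for (\ref{eq}) asks whether the strain of a regular solution can become infinite in finite time. We consider it under the following hypotheses.

\begin{assumption}\label{A}{\rm
\begin{enumerate}
\item[{\bf (i)}] $W\in C^3(\R^{N\times d})$, and for some $K>0$
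\begin{equation}\label{A1}
W\ge -K,\qquad D^2W\ge -K,\qquad |D^2W(F)|\le K\,(1+|F|+|DW(F)|).
\end{equation}
\item[{\bf (ii)}] If $\Om$ has a boundary, then also, for some $p>2$ and $c>0$,
\begin{equation}\label{A2}
c|F|^{p-2}-K\le D^2W(F)\le K(1+|F|)^{p-2}.
\end{equation}
\end{enumerate}}
\end{assumption}

\begin{remark}{\rm
{\bf (1)} If $D^2W\ge-K$ and $W$ has the standard growth
\begin{equation}\label{G}
W(F)\ge c|F|^p-K,\qquad |D^2W(F)|\le K(1+|F|)^{p-2}
\end{equation}
for some $p>2$, then (\ref{A1}) holds with a larger $K$. Indeed, convexity of $W+K|F|^2/2$ gives $|F|^{p-1}\le C(1+|F|+|DW(F)|)$. No upper bound on $p$ is needed. Condition (\ref{A1}) also admits exponential energies such as $\cosh|F|$.

{\bf (2)} The energy need not be convex. For example, the St.~Venant--Kirchhoff energy $a|F^TF-I|^2+b(|F|^2-d)^2$ with $a\ge0$, $b>0$ satisfies (i) and (ii).}
\end{remark}

For $d=1$ global regularity is classical, see \cite{GMM,AB,Pego}. In higher dimensions it is known when $DW$ is globally Lipschitz \cite{Rybka}. For superquadratic semiconvex energies there are global weak solutions \cite{FD}. Kalantarov and Zelik \cite{KZ} proved their uniqueness for scalar equations with a convex energy when $d=3$ and $p<6$. Global regular solutions of scalar equations in the plane were obtained by Pecher \cite{Pecher} and Engler \cite{Engler}.

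The closest work on systems is that of Koumatos, Lattanzio, Spirito and Tzavaras \cite{KLST}; see also \cite{AST}. On $\T^2$ they prove uniqueness of weak solutions with strain in $H^1$, and global regularity under an upper bound on the growth exponent. To our knowledge, regularity for planar systems of arbitrary growth has remained open. For $d\ge3$ we know neither a large-data regularity theorem for general superquadratic convex energies nor a counterexample.

We prove that the answer depends on the dimension.
\begin{enumerate}
\item[(a)] For $d=2$, Assumption~\ref{A} implies global regularity for every $N$ (Theorem~\ref{th:2d}).
\item[(b)] For $d=3$ it does not. The strain can blow up for a uniformly convex energy of any prescribed growth $p>2$, even with $h=0$ (Theorem~\ref{th:3d}).
\end{enumerate}
In (b) the number of components $N$ is large, and $W$ has any prescribed finite smoothness. We do not decide the three-dimensional problem for $N=1$ or $N=3$, or for a particular material law.

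Our approach to (a) comes from Chueshov's study \cite{Ch} of Kirchhoff equations with strong damping, which builds on \cite{KZ}. There the difference $z$ of two solutions is tested with both $z$ and $(-\Delta)^{-1}z_t$. This gives a Lipschitz estimate in $H^1\times H^{-1}$ in which a rapidly growing monotone term absorbs its own contribution. The same multipliers bound the velocity in $H^1$. The equation can then be treated as a first-order equation for the strain, with inertia as a known term (an idea that \cite{Ch} takes from \cite{PZ}). We close this first-order equation by applying the Brezis--Wainger inequality to the square root of the stress, whose gradient is controlled by semiconvexity and (\ref{A1}) alone. Limiting Sobolev inequalities were used for this problem before, in \cite{Engler,KLST}.

In (b) we choose the solution first and the nonlinearity afterwards. This strategy was used for elliptic systems by \v Sver\'ak and Yan \cite{SY} and by Mooney and Savin \cite{MS}, and for evolution equations by Mooney \cite{Mo} and Tao \cite{Tao}. Our convex extension step follows \cite{SY,MS}. The new step is the construction of a family of \emph{smooth} equilibria that concentrates to a singular one. It uses Fourier multipliers given by spherical harmonics of high degree. Viscosity and inertia are of lower order along this family, and we absorb them into $W$.

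Section~\ref{s2} contains the Lipschitz estimate and the proof of (a). Section~\ref{s3} contains the construction for (b).

\section{Well-posedness in two dimensions}\label{s2}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L_2(\Om)$, and put $H^1_0(\T^d)=H^1(\T^d)$. Let $\cA=1-\Delta$ with domain $H^2\cap H^1_0$, let $\|v\|_s=\|\cA^{s/2}v\|$, and let $\cD=W^{2,4}(\Om)\cap H^1_0(\Om)$. For $d\le3$ we have $\cD\subset C^1(\overline\Om)$.

\begin{definition}{\rm
Let $d\le 3$. A distributional solution of (\ref{eq}) on $[0,T]$ is {\em strong} if $u\in W^{1,4}(0,T;\cD)$ and $u_{tt}\in L_4(0,T;L_4)$. When (\ref{G}) holds, it is {\em weak} if
\[
u\in L_\infty(0,T;W^{1,p}\cap H^1_0),\qquad u_t\in L_\infty(0,T;L_2)\cap L_2(0,T;H^1_0).
\]}
\end{definition}

\begin{theorem}[Global regularity]\label{th:2d}
Let $d=2$, $N\ge1$, $T>0$, and let Assumption~\ref{A} hold. For all $u_0,u_1\in\cD$ and $h\in C^1([0,T]\times\overline\Om)$, problem (\ref{eq}) has exactly one strong solution on $[0,T]$. In particular, its strain is bounded. Moreover:
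\begin{enumerate}
\item[{\bf 1.}] If (\ref{G}) holds, then every weak solution with these data equals the strong one.
\item[{\bf 2.}] Suppose that $W,h,u_0,u_1$ are $C^\infty$, and that all the derivatives $\pa_t^ju(0)$ computed from the equation vanish on $\pa\Om$. Then $u\in C^\infty([0,T]\times\overline\Om)$.
\end{enumerate}
\end{theorem}

Put $K_1=K+1$, $\sigma(F)=DW(F)+K_1F$ and $A=D\sigma\ge1$. The equation becomes
\begin{equation}\label{eq2}
u_{tt}-\Delta u_t-\dv\sigma(\nabla u)=h-K_1\Delta u .
\end{equation}
Since $|F|\le|\sigma(F)-\sigma(0)|$, condition (\ref{A1}) and Gronwall's lemma along rays give
\begin{equation}\label{Asig}
|A(F)|\le C(1+|\sigma(F)|)\le C'e^{C'|F|}.
\end{equation}
We begin with the argument of \cite{KZ,Ch}, adapted to semiconvex systems.

\begin{lemma}\label{le:lip}
Let $d\in\{2,3\}$. Let $u^1,u^2$ solve the equation with forces $h^1,h^2$. Assume that both are strong, or that both are weak and $(d-2)p<2d$. Set
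\[
z=u^1-u^2,\qquad a=\int_0^1A(\nabla u^2+s\nabla z)\,ds .
\]
If $\|a(t)\|_{L_r}\le M$ on $[0,T]$ for some $r>d/2$, then
\begin{equation}\label{lip}
\|z_t(t)\|_{-1}^2+\|z(t)\|_1^2\le C_{M,T}\Big(\|z_t(0)\|_{-1}^2+\|z(0)\|_1^2+\int_0^t\|h^1-h^2\|^2ds\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\hat h=h^1-h^2$ and $\zeta=\cA^{-1}z_t$. We test the equation
$z_{tt}-\Delta z_t-\dv(a\nabla z)=\hat h-K_1\Delta z$ with $z$ and with $\zeta$. For weak solutions this is justified by mollification in time, since $z,\zeta\in L_\infty(0,T;W^{1,p}_0)$ and $z_{tt}\in L_2(0,T;W^{-1,p'})$. We obtain
\begin{align*}
\frac d{dt}\Big[(z,z_t)+\frac12\|z\|_1^2\Big]+(a\nabla z,\nabla z)&=\|z_t\|^2+(z,z_t)+K_1\|\nabla z\|^2+(\hat h,z),\\
\frac12\frac d{dt}\|z_t\|_{-1}^2+\|z_t\|^2&=\|z_t\|_{-1}^2-(a\nabla z,\nabla\zeta)+K_1(\nabla z,\nabla\zeta)+(\hat h,\zeta).
\end{align*}
The tensor $a$ is symmetric and positive, and the embedding $H^1\subset L_{2r'}$ is compact. Hence
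\[
|(a\nabla z,\nabla\zeta)|\le\frac14(a\nabla z,\nabla z)+M\|\nabla\zeta\|_{L_{2r'}}^2
\le\frac14(a\nabla z,\nabla z)+\frac14\|z_t\|^2+C_M\|z_t\|_{-1}^2 .
\]
The functional $\Psi=\frac12\|z_t\|_{-1}^2+\frac14[(z,z_t)+\frac12\|z\|_1^2]$ is equivalent to the left side of (\ref{lip}). It satisfies $\Psi'\le C_M\Psi+C\|\hat h\|^2$, and Gronwall's lemma applies.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{th:2d}}

{\bf Step 1: local solutions.} We use maximal regularity for the heat equation \cite[Chapter IV]{LSU}. If $v_t-\Delta v\in L_4(0,T;L_4)$ and $v(0)\in W^{3/2,4}\cap H^1_0$, then $v\in L_4(0,T;\cD)\cap W^{1,4}(0,T;L_4)$, with the corresponding estimate. This class embeds in $C([0,T];W^{3/2,4})$.

The map $u\mapsto\dv DW(\nabla u)$ is Lipschitz from bounded subsets of $\cD$ into $L_4$. Given $u$, let $v$ solve $v_t-\Delta v=\dv DW(\nabla u)+h$ with $v(0)=u_1$. For small $T_0$ the map $u\mapsto u_0+\int_0^tv$ is a contraction on a ball of $C([0,T_0];\cD)$. So there is a unique local strong solution, and it can be continued as long as $\|u(t)\|_\cD$ stays bounded.

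It remains to bound this norm. The constants below depend on the data and on $T$, but not on the interval of existence. We write $F=\nabla u$. Testing (\ref{eq}) with $u_t$ gives
\begin{equation}\label{en}
\|u_t(t)\|^2+\|u(t)\|_1^2+\int_\Om W(F(t))\,dx+\int_0^t\|\nabla u_t\|^2ds\le C .
\end{equation}

{\bf Step 2: second derivatives.} Let $G(t)=\sum_k(A(F)\pa_kF,\pa_kF)$. We claim that
\begin{equation}\label{H2}
\|u(t)\|_2^2+\int_0^tG\,ds\le C .
\end{equation}
On the torus this is the estimate of \cite{KLST}. Testing (\ref{eq2}) with $-\Delta u$ gives
\begin{equation}\label{full}
\frac d{dt}\Big[\frac12\|\Delta u\|^2-(u_t,\Delta u)\Big]+(\dv\sigma,\Delta u)=\|\nabla u_t\|^2-(h-K_1\Delta u,\Delta u).
\end{equation}
Let $\sigma_j,F_j$ be the columns of $\sigma(F)$ and $F$, and put $J(v,w)=\pa_1v\cdot\pa_2w-\pa_2v\cdot\pa_1w$. Since $\pa_1F_2=\pa_2F_1$,
\begin{equation}\label{jac}
(\dv\sigma,\Delta u)=G+\int_\Om\big[J(\sigma_1,F_2)-J(\sigma_2,F_1)\big]dx .
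\end{equation}
On the torus the last integral vanishes, and (\ref{H2}) follows from (\ref{en}) and Gronwall's lemma.

Now suppose that $\Om$ has a boundary, and put $\mu=(1+|F|)^{p-2}$. By (\ref{A2}) and (\ref{en}), we have $c\mu\le A\le C\mu$ and $\int\mu|F|^2\le C$. Let $Z$ be the rotated gradient of a smooth function that equals ${\rm dist}(x,\pa\Om)$ in a collar of the boundary. Then $\dv Z=0$, $Z$ is tangent to $\pa\Om$, and $|Z|=1$ in the collar. There we have
\[
|J(v,w)|\le|\pa_Zv||\nabla w|+|\nabla v||\pa_Zw| .
\]
Away from the boundary we insert a cut-off function and integrate the Jacobians by parts. The last integral in (\ref{jac}) is therefore bounded by $C\int\mu|\nabla F|(|\pa_ZF|+|F|)$. With $G_Z=(A\pa_ZF,\pa_ZF)$ we get
\begin{equation}\label{low}
(\dv\sigma,\Delta u)\ge\tfrac12G-M_0G_Z-C
\end{equation}
for some constant $M_0$.

If $v\in H^2\cap H^1_0$, then $\pa_Zv\in H^1_0$. For a matrix field $S\in H^1$, two integrations by parts (first for smooth $S$) give
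\[
(\dv S,\pa_Z^2v)=(\pa_ZS,\pa_Z\nabla v)+b(S,v),\quad
b(S,v)=(\pa_ZS,[\nabla,\pa_Z]v)-([\pa_Z,\dv]S,\pa_Zv).
\]
Here $|b(S,v)|\le C\int|\nabla S||\nabla v|$. We test (\ref{eq2}) with $-\pa_Z^2u$ and use this identity for $S=F_t$ and $S=\sigma(F)$:
\begin{multline}\label{tan}
\frac d{dt}\Big[\frac12\|\pa_ZF\|^2+b(F,u)-(u_t,\pa_Z^2u)\Big]+G_Z\\
=\|\pa_Zu_t\|^2+b(F,u_t)-b(\sigma,u)-(h-K_1\Delta u,\pa_Z^2u).
\end{multline}
We have $|b(\sigma,u)|\le CG^{1/2}$ and $|b(F,u_t)|\le C\|u\|_2\|\nabla u_t\|$. Add $M_0$ times (\ref{tan}) to (\ref{full}), and let $\Phi$ be the expression under the time derivative. By (\ref{en}) and (\ref{low}),
\[
\Phi\ge c\|u\|_2^2-C,\qquad \Phi'+\tfrac14G\le C(1+\|\nabla u_t\|^2+\|u\|_2^2).
\]
This proves (\ref{H2}).

{\bf Step 3: the velocity.} By Trudinger's inequality, $\int e^{\lambda|v|}dx$ is bounded on bounded subsets of $H^1(\Om)$ for each $\lambda$. So (\ref{Asig}) and (\ref{H2}) allow us to apply Lemma~\ref{le:lip}, with $r=2$ and a uniform $M$, to $u(\cdot+s)$ and $u$. A strong solution has $u_t$ continuous in $H^1$ and $u_{tt}$ continuous in $H^{-1}$. Dividing (\ref{lip}) by $s^2$ and letting $s\to0$, we find
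\begin{equation}\label{vel}
\|u_t(t)\|_1+\|u_{tt}(t)\|_{-1}\le C .
\end{equation}

{\bf Step 4: the strain.} Write the equation as
\[
\pa_t(\Delta u-u_t)=-\dv DW(F)-h,
\]
and put $y=e+\|\Delta u-u_t\|_{L_4}$. By (\ref{vel}) and elliptic regularity, $\|u\|_\cD\le Cy$. Let $\varphi=(1+|\sigma(F)|^2)^{1/4}$. Since $|A|\le C\varphi^2$, we obtain
\begin{equation}\label{y}
y'\le C\|\varphi\|_{L_\infty}^2\,y .
\end{equation}
Positivity of $A$ gives $|A\pa_kF|^2\le|A|\,(A\pa_kF:\pa_kF)$. Therefore
\[
|\nabla\varphi|^2\le\varphi^{-2}\sum_k|A\pa_kF|^2\le C\sum_kA\pa_kF:\pa_kF\le C\varphi^2|\nabla F|^2 .
\]
Together with (\ref{Asig}) and Trudinger's inequality, this yields
\[
\|\varphi\|_{H^1}^2\le C(1+G),\qquad \|\varphi\|_{W^{1,4}}\le Ce^{C\|F\|_{L_\infty}}y .
\]
The Brezis--Wainger inequality \cite{BW} states that in two dimensions
\[
\|v\|_{L_\infty}^2\le C(1+\|v\|_{H^1}^2)\log(e+\|v\|_{W^{1,4}}).
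\]
Applied to $F$, it gives $\|F\|_{L_\infty}^2\le C\log y$. Applied next to $\varphi$, it gives $\|\varphi\|_{L_\infty}^2\le C(1+G)\log y$. By (\ref{y}) we have $(\log\log y)'\le C(1+G)$, so $y$ is bounded by (\ref{H2}). Hence the strong solution exists on $[0,T]$.

{\bf Step 5: statements 1 and 2.} For two weak solutions, $a$ is bounded in $L_r$ with $r=p/(p-2)>1$. So statement 1 follows from Lemma~\ref{le:lip}.

Under the hypotheses of statement 2, the map $u\mapsto\dv DW(\nabla u)$ is smooth from $\cD$ to $L_4$. If $u\in W^{j,4}(0,T;\cD)$ with $j\ge1$, then $\dv DW(\nabla u)+h\in W^{j,4}(0,T;L_4)$. Maximal regularity and the compatibility conditions give $u_t\in W^{j,4}(0,T;\cD)$. Thus $u\in C^\infty([0,T];\cD)$.

For spatial regularity, write
\[
u_t=\cA^{-1}\dv DW(\nabla u)+\cA^{-1}(h+u_t-u_{tt})
\]
and regard the last term as given. If $u\in C^\infty([0,T];W^{n,4})$ with $n\ge2$, this is a smooth ordinary differential equation in $W^{n+1,4}$. Its local solution equals $u$, by uniqueness in $\cD$. Since $\nabla u$ is bounded, Moser's composition inequality bounds the right side in $W^{n+1,4}$ by $C(1+\|u\|_{W^{n+1,4}})$. So $u\in C^\infty([0,T];W^{n+1,4})$, and induction on $n$ completes the proof.\hfill$\square$

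\begin{remark}\label{re:3d}{\rm
Step 1 is also valid for $d=3$. If $D^2W$ is bounded, it gives global strong solutions, because then $\|\dv DW(\nabla u)\|_{L_4}\le C\|u\|_\cD$. Lemma~\ref{le:lip} gives uniqueness of weak solutions for $d=3$ and $p<6$, as in \cite{KZ}.}
\end{remark}

\section{Blow-up in three dimensions}\label{s3}

\subsection{Statement of the result}

We assume that $0\in\Om$.

\begin{theorem}[Blow-up]\label{th:3d}
Let $d=3$, $p>2$ and $k\ge3$.
\begin{enumerate}
\item[{\bf 1.}] There exist $N$, $T>0$, data $u_0,u_1\in C_0^\infty(\Om)$, a force $h\in C^k([0,T]\times\overline\Om)$ vanishing near $x=0$, and $W\in C^k(\R^{N\times3})$ with
\begin{equation}\label{ell}
c(1+|F|)^{p-2}\le D^2W(F)\le C(1+|F|)^{p-2},
\end{equation}
such that (\ref{eq}) has a solution $u\in C^k([0,T)\times\overline\Om)$ satisfying
\begin{equation}\label{rate}
|\nabla u(t,0)|\ge c\,(T-t)^{-2/(p-2)} .
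\end{equation}
\item[{\bf 2.}] On $\T^3$ the same holds with $h=0$, if (\ref{ell}) is replaced by (\ref{G}) together with $D^2W\ge c>0$.
\end{enumerate}
\end{theorem}

In both cases $W$ satisfies Assumption~\ref{A}. By Remark~\ref{re:3d}, $u$ is the only strong solution before time $T$, and for $p<6$ it is the only weak one. The same remark shows that the condition $p>2$ is sharp.

\subsection{Self-similar fields}

Put $k_0=k+10$ and $\kappa=(p-2)\eps/2$, where $\eps>0$ is fixed so small that $p\eps+k_0\kappa<1/8$. We write $X=(x,\tau)$ for points of $\cX=(\R^3\times[0,\infty))\setminus\{0\}$, and $\rho=|x|^2$. Eventually $\tau=T-t$.

A function on $\cX$ has {\em degree} $m$ if $\phi(\lambda x,\lambda^\kappa\tau)=\lambda^m\phi(x,\tau)$ for $\lambda>0$. Let $\cS^m$ be the class of such functions for which $\pa_x^\gamma\pa_\tau^j\phi$ is continuous on $\cX$ for all $\gamma$ and all $j\le k_0$. The construction loses fewer than ten of these $k_0$ derivatives, and we keep the same notation after each loss.

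Define $R(X)>0$ by
\[
\rho R^{-2}+\tau R^{-\kappa}=1 .
\]
The function $R$ is smooth in $(\rho,\tau)$, has degree $1$, and is comparable to $|x|+\tau^{1/\kappa}$. We write $|\phi|_n$ for the maximum on $\{R=1\}$ of all partial derivatives of $\phi$ of order at most $n$. Set
\begin{equation}\label{gf}
g=R^{-\eps}\big(x/R,\ \tau/R^\kappa\big)\in\R^4,\qquad f=|g|^{p-2}g,\qquad w=|g|^p/p .
\end{equation}
The surface $\{R=1\}=\{|x|^2+\tau=1\}$ is transversal to rays from the origin. Hence $g$ is a diffeomorphism of $\cX$ onto $\{g_4\ge0\}\setminus\{0\}$. In the coordinate $g$, a function of degree $m$ is homogeneous of order $-m/\eps$ in the usual sense.

The divergence of a matrix field acts on its last index. Given an orthogonal representation $\pi$ of $SO(3)$ on $\R^N$, we call a vector field $U$ and a matrix field $S$ {\em equivariant} if
\[
U(Ox,\tau)=\pi(O)U(x,\tau),\qquad S(Ox,\tau)=\pi(O)S(x,\tau)O^{-1}.
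\]
The one-form $S:d\nabla U$ on $\cX$ is then rotation invariant. So it equals $a\,d\rho+b\,d\tau$ with radial coefficients $a,b$, which are smooth in $x$ also at $x=0$.

For a real even function $\fm\in C^\infty(\mathbb S^2)$, let $\fm(D)$ be the Fourier multiplier in $x$ with symbol $\fm(\xi/|\xi|)$. Let $Y_{l\nu}$ be real orthonormal spherical harmonics of degree $l$. For a large integer $L$ define the vector-valued operator
\[
\cT=(\fm_{l\nu}(D))_{l,\nu},\qquad \fm_{l\nu}=\Big(\frac{4\pi}{L(2l+1)}\Big)^{1/2}Y_{l\nu},\qquad l\mbox{ even},\quad 2L<l\le4L .
\]
By the addition theorem,
\begin{equation}\label{P}
\sum_{l,\nu}\fm_{l\nu}(\theta)\fm_{l\nu}(\theta')=P(\theta\cdot\theta'),
\end{equation}
where $P$ is the mean of $L$ even Legendre polynomials. In particular $P(\pm1)=1$. The next lemma is where the dimension matters.

\begin{lemma}\label{le:T}
Let $\phi\in C^\infty(\cX)$ have degree $-\alpha$, where $0<\alpha\le p\eps$. Then $\fm(D)\phi\in\cS^{-\alpha}$ for every $\fm$ as above. As $L\to\infty$, the following hold for all $n,\gamma$ and $j\le k_0$:
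\begin{enumerate}
\item[{\bf (a)}] $\pa_x^\gamma\pa_\tau^j\cT\phi\to0$ uniformly for $|x|\le1$, $\frac12\le\tau\le1$;
\item[{\bf (b)}] $(x\cdot\nabla)^n\pa_\tau^j\cT\phi\to0$ uniformly on $\{R=1\}$;
\item[{\bf (c)}] $|\cT\phi|_1\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi=(x\cdot\nabla)^n\pa_\tau^j\phi$. Its degree is $-\beta$, where $0<\beta=\alpha+j\kappa<1/8$, and $|\pa_x^\gamma\psi|\le CR^{-\beta-|\gamma|}$. Split $\psi$ smoothly into pieces on which $R\sim2^i$; only $2^i\ge c\tau^{1/\kappa}$ occur. The $\gamma$-th derivative of the Fourier transform of such a piece is $O(2^{i(3-\beta+|\gamma|)}(1+2^i|\xi|)^{-M})$ for every $M$. Summing over $i$, we see that $\hat\psi$ is locally integrable and
\begin{equation}\label{four}
|\pa_\xi^\gamma\hat\psi(\xi,\tau)|\le C|\xi|^{\beta-3-|\gamma|}(1+\tau^{1/\kappa}|\xi|)^{-M}.
\end{equation}
The function $\fm\hat\psi$ obeys the same bounds. So the part of $\pa_x^\gamma\fm(D)\psi$ with $|\xi|\sim2^i$ is continuous and is $O(2^{i(\beta+|\gamma|)}(1+2^iR)^{-M})$. The sum over $i\in\mathbb Z$ converges locally uniformly on $\cX$. This proves that $\fm(D)\phi\in\cS^{-\alpha}$.

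Let $(\chi_i)_{i\ge0}$ be a dyadic partition of unity on $[0,\infty)$. For $\theta\in\mathbb S^2$ put
\[
\Phi_{X,i}(\theta)=(2\pi)^{-3}\int_0^\infty\chi_i(s)\hat\psi(s\theta,\tau)e^{{\rm i}sx\cdot\theta}s^2ds,\qquad \Phi_X=\sum_i\Phi_{X,i}.
\]
The components of $\cT\psi(X)$ are $\int_{\mathbb S^2}\fm_{l\nu}\Phi_X\,d\theta$. Since $l\sim L$, Bessel's inequality gives
\begin{equation}\label{bes}
|\cT\psi(X)|\le CL^{-1-r}\|\Phi_X\|_{H^r(\mathbb S^2)},\qquad r\ge0 .
\end{equation}
If $|x|\le1$ and $\frac12\le\tau\le1$, then (\ref{four}) shows that $\Phi_X$ and its $x$-derivatives are bounded in every $H^r$. This proves (a).

On the rest of $\{R=1\}$ we have $\frac12\le|x|^2\le1$. There $\Phi_{X,0}$ is bounded in $C^1$. For $i\ge1$, one integration by parts in $s$ gives
\[
|\Phi_{X,i}|+2^{-i}|\nabla_\theta\Phi_{X,i}|\le C2^{i\beta}(1+2^i|x\cdot\theta|)^{-1}.
\]
Hence $\|\Phi_{X,i}\|_{H^r}\le C2^{i(\beta+r-1/2)}$ for $0\le r\le1$. This is summable for $r=1/4$, and (\ref{bes}) yields
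\begin{equation}\label{54}
|\cT\psi(X)|\le CL^{-5/4}.
\end{equation}
As $\cT$ commutes with $x\cdot\nabla$ and $\pa_\tau$, we get (b).

Finally, let $\Lambda=x_i\pa_j-x_j\pa_i$. Then $\Lambda\,\fm(D)\phi=\fm(D)\Lambda\phi+(\Lambda\fm)(D)\phi$, and $\Lambda$ acts on spherical harmonics of degree $l$ with norm at most $l$. By (\ref{54}), applied to $\phi$ and to $\Lambda\phi$,
\[
|\Lambda\cT\phi|\le|\cT\Lambda\phi|+4L|\cT\phi|\le CL^{-1/4}.
\]
The rotations, $x\cdot\nabla$ and $\pa_\tau$ span all directions where $x\ne0$. Together with (a) and (b), this proves (c).
\end{proof}

A stress $S$ along $\nabla U$ can come from a stored energy only if the form $S:d\nabla U$ is exact. We use six additional components to arrange this. Put
\[
\psi_1=R^{-\eps},\qquad\psi_2=\tau R^{-\eps-\kappa},\qquad V=(\psi_1x,\ \psi_2x)\in\R^6 .
\]

\begin{lemma}\label{le:form}
Let $m>-1/4$, and let $a\in\cS^{m-2}$ and $b\in\cS^{m-\kappa}$ be radial. There is an equivariant $\R^{6\times3}$-valued field $\Sigma\in\cS^{m+\eps}$ with
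\[
\dv\Sigma=0,\qquad \Sigma:d\nabla V=a\,d\rho+b\,d\tau,\qquad|\Sigma|_1\le C(|a|_2+|b|_2).
\]
\end{lemma}

\begin{proof}
For a radial function $q$, the field
\[
\Sigma[q]=\big(q+\tfrac12x\cdot\nabla q\big)I-\tfrac12\,x\otimes\nabla q
\]
is divergence free. Its radial eigenvalue is $q$ and its double tangential eigenvalue is $q+\rho q_\rho$. For radial $\psi$, the corresponding eigenvalues of $\nabla(\psi x)$ are $\psi+2\rho\psi_\rho$ and $\psi$. The two matrices have the same eigenspaces, so
\begin{align*}
\Sigma[q]:d\nabla(\psi x)&=q\,d(\psi+2\rho\psi_\rho)+2(q+\rho q_\rho)\,d\psi\\
&=(5+x\cdot\nabla)(q\psi_\rho)\,d\rho+(3+x\cdot\nabla)(q\psi_\tau)\,d\tau .
\end{align*}
We can therefore take $\Sigma=(\Sigma[q_1],\Sigma[q_2])$, provided that
\begin{equation}\label{q}
\sum_iq_i\pa_\rho\psi_i=\int_0^1s^4a(sx,\tau)\,ds,\qquad
\sum_iq_i\pa_\tau\psi_i=\int_0^1s^2b(sx,\tau)\,ds .
\end{equation}
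With $\eta=\tau R^{-\kappa}\in[0,1]$ we have $(\rho,\tau)=(R^2(1-\eta),R^\kappa\eta)$ and $(\psi_1,\psi_2)=R^{-\eps}(1,\eta)$. Both maps have nonzero Jacobian in $(R,\eta)$. So (\ref{q}) is an invertible linear system for $q_1,q_2$ with smooth coefficients. Since $cs\le R(sx,\tau)\le1$ on $\{R=1\}$, the integrals may be differentiated under the integral sign. The regularity and the estimate follow.
\end{proof}

\subsection{A concentrating family of equilibria}

\begin{proposition}\label{pr:fam}
There are $N$, equivariant fields $U\in\cS^{1-\eps}$ and $\bS\in\cS^{-(p-1)\eps}$ with values in $\R^N$ and $\R^{N\times3}$, and a linear map $\ell$, such that $V$ forms six components of $U$ and $\bF=\nabla U$ satisfies
\begin{equation}\label{fam}
\ell\bF=g,\qquad\dv\bS=0,\qquad\bS:d\bF=dw .
\end{equation}
Moreover, in the coordinate $g$,
\begin{equation}\label{breg}
w(g')-w(g)-\bS(g):(\bF(g')-\bF(g))\ge c\,(|g|+|g'|)^{p-2}|g-g'|^2 .
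\end{equation}
\end{proposition}

\begin{proof}
The pair $(g,f)$ from (\ref{gf}) satisfies $f\cdot dg=dw$ and the analogue of (\ref{breg}). We reproduce the pairing $f(X)\cdot g(Y)$, up to a small error, by a divergence-free field paired with a gradient.

Since $P$ is even and $P(\pm1)=1$, we can write
\[
1-P(s)=(1-s^2)\sum_{j=0}^nc_js^{2j}.
\]
Let $\cR$ be the multiplier with matrix symbol $\theta\otimes\theta$, and define the tensor fields
\[
\bF^j=\cR^{\otimes j}\otimes\cR\,g,\qquad \bS^j=c_j\,\cR^{\otimes j}\otimes(I-\cR)f,\qquad 0\le j\le n .
\]
The multipliers act on each of the four components of $g$ and $f$. The last index of the last factor is the space index, and the remaining indices label components. Then $\bS^j$ is divergence free and $\bF^j$ is curl free. Thus $\bF^j=\nabla U^j$, where $U^j=\int_0^1\bF^j(sx,\tau)x\,ds$. All these fields are equivariant, and Lemma~\ref{le:T} gives their regularity. Since ${\rm tr}\,\cR=1$, we recover $g$ linearly from $\bF^0$.

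By (\ref{P}),
\[
\sum_jc_j(\theta\cdot\theta')^{2j}\,(I-\theta\otimes\theta):(\theta'\otimes\theta')=1-\sum_{l,\nu}\fm_{l\nu}(\theta)\fm_{l\nu}(\theta').
\]
This identity between finite sums of products of symbols implies
\begin{equation}\label{ker}
\sum_j\bS^j(X):\bF^j(Y)=f(X)\cdot g(Y)-\cT f(X)\cdot\cT g(Y),\qquad X,Y\in\cX .
\end{equation}
In particular, the form $\cT f\cdot d\cT g$ is rotation invariant. It equals $a\,d\rho+b\,d\tau$, where
\[
2\rho a=\cT f\cdot(x\cdot\nabla)\cT g,\qquad b=\cT f\cdot\pa_\tau\cT g .
\]
We have $|a|_2+|b|_2\to0$ as $L\to\infty$. Where $\tau\ge\frac12$, this follows from Lemma~\ref{le:T}(a) and Taylor's formula at $x=0$. Where $\rho\ge\frac12$, it follows from Lemma~\ref{le:T}(b), because $a$ and $b$ are radial. Lemma~\ref{le:form} now gives $\Sigma$ with $\Sigma:d\nabla V=\cT f\cdot d\cT g$ and $|\Sigma|_1\to0$. Put
\[
U=(U^0,\dots,U^n,V),\qquad \bS=(\bS^0,\dots,\bS^n,\Sigma).
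\]
Differentiating (\ref{ker}) in $Y$ at $Y=X$, we get $\bS:d\bF=f\cdot dg=dw$. So (\ref{fam}) holds.

To prove (\ref{breg}), let $S_*=(-\cT f,\Sigma)$ and $F_*=(\cT g,\nabla V)$. Then $S_*\cdot dF_*=0$. By (\ref{ker}), the left side of (\ref{breg}) equals
\[
\big[w(g')-w(g)-f(g)\cdot(g'-g)\big]+\int_{[g,g']}(S_*-S_*(g))\cdot dF_* ,
\]
where the integral is taken over the segment in the half-space. The bracket is at least $c_p(|g|+|g'|)^{p-2}|g-g'|^2$. As functions of $g$, the fields $F_*$ and $S_*$ are homogeneous of orders $1$ and $p-1$. So the absolute value of the integral is at most
\[
C|S_*|_1|F_*|_1(|g|+|g'|)^{p-2}|g-g'|^2,
\]
with $C$ independent of $L$. By Lemma~\ref{le:T}(c), $|F_*|_1$ stays bounded and $|S_*|_1\to0$. It remains to fix $L$ large.
\end{proof}

Let $\Gamma=\bF(\cX)$. Since $\ell\bF=g$, this cone is an embedded manifold with boundary, and $|\bF|$ is comparable to $|g|$. From now on, homogeneous functions of $g$ are extended to $\R^4\setminus\{0\}$ with the same homogeneity and smoothness.

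\begin{lemma}\label{le:ext}
There is a function $W_0$ on $\R^{N\times3}$, homogeneous of order $p$ and away from $0$ as smooth as $\bS$ and $\bF$, such that $D^2W_0(F)\ge c|F|^{p-2}$, $W_0(\bF)=w$ and $DW_0(\bF)=\bS$.
\end{lemma}

\begin{proof}
For $\ell F\ne0$ put $e(F)=F-\bF(\ell F)$ and
\[
W_*(F)=w(\ell F)+\bS(\ell F):e(F)+M|\ell F|^{p-2}|e(F)|^2 .
\]
By (\ref{fam}), $W_*=w$ and $DW_*=\bS$ on $\Gamma$. By (\ref{breg}), $D^2W_*$ is positive definite on the tangent spaces of $\Gamma$. On $\Gamma$ the Hessian of the last term is nonnegative, and its kernel is exactly the tangent space. Hence $D^2W_*>0$ on $\Gamma$ for large $M$.

Fix $\delta>0$ so small that $\widetilde W=W_*-\delta|F|^p$ still has $D^2\widetilde W>0$ on $\Gamma$, and that
\[
B(F,F')=\widetilde W(F')-\widetilde W(F)-D\widetilde W(F):(F'-F)
\]
is positive for distinct $F,F'\in\Gamma\cup\{0\}$. This is possible by (\ref{breg}). There is then a closed cone $\cU$, containing $\Gamma$ in its interior, such that $\widetilde W\ge c|F|^p$ on $\cU$ and $B\ge0$ on $\cU\times\cU$. To see this, normalize $|F|+|F'|=1$. Near the diagonal use positivity of the Hessian, and elsewhere use compactness.

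Let $E$ be the supremum of the tangent planes of $\widetilde W$ at points of $\cU$. It is finite, convex and homogeneous of order $p$, and it equals $\widetilde W$ on $\cU$. Average $E(OF)$ over $O\in SO(3N)$ against a smooth probability density concentrated near the identity. The result $E'$ is convex, homogeneous and smooth away from $0$. It is as close to $E$ as we wish in $C^2$ on compact subsets of the interior of $\cU$.

Let $\chi$ be a cut-off function, homogeneous of order $0$, equal to $1$ near $\Gamma$ and supported (apart from the origin) in the interior of $\cU$. If $E'$ is close enough to $E$, then $W_0=\chi E+(1-\chi)E'+\delta|F|^p$ has the required properties.
\end{proof}

Thus for each $\tau>0$ the map $U(\cdot,\tau)$ is a smooth solution of $\dv DW_0(\nabla U)=0$, and
\begin{equation}\label{amp}
|\nabla U(0,\tau)|=c\,\tau^{-\eps/\kappa}=c\,\tau^{-2/(p-2)} .
\end{equation}

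\subsection{Viscosity and inertia}

We now prove statement 1 of Theorem~\ref{th:3d}. The equivariant fields
\[
\bS_1=\nabla U_\tau\in\cS^{-\eps-\kappa},\qquad
\bS_2=\Big(\int_0^1s^2U_{\tau\tau}(sx,\tau)\,ds\Big)\otimes x\in\cS^{2-\eps-2\kappa}
\]
satisfy $\dv\bS_1=\Delta U_\tau$ and $\dv\bS_2=U_{\tau\tau}$. By Lemma~\ref{le:form}, we can add divergence-free fields of the same degrees to their last six rows so that $\bS_i:d\bF=0$. Having done so, put
\[
W_i(F)=\chi(F)\,\bS_i(\ell F):e(F),\qquad i=1,2 .
\]
Then $DW_i(\bF)=\bS_i$. The orders of homogeneity of $W_1$ and $W_2$ are $1+p/2$ and $p-2/\eps$. Both are less than $p$.

Let $\Theta$ be a smooth convex function that is constant near $0$ and satisfies $\Theta(s)=s$ for $s\ge1$. Let $\zeta\in C_0^\infty(\R^{N\times3})$ equal $1$ on $\{W_0\le1\}$. Define
\[
W(F)=\Theta(W_0(F))+\delta'\zeta(F)|F|^2+\big(1-\zeta(F/M')\big)\big(W_1(F)+W_2(F)\big).
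\]
For small $\delta'>0$ the sum of the first two terms satisfies (\ref{ell}). The Hessian of the last term vanishes for $|F|\le cM'$ and is $O(|F|^{p/2-1})$ elsewhere. So $W$ satisfies (\ref{ell}) when $M'$ is large. For small $R(X)$ the matrix $\bF(X)$ is large, and therefore
\begin{equation}\label{DW}
DW(\bF)=\bS+\bS_1+\bS_2,\qquad\dv DW(\nabla U)=\Delta U_\tau+U_{\tau\tau}.
\end{equation}
We average $W$ over the action $F\mapsto\pi(O)FO^{-1}$ of $SO(3)$. This makes $W$ invariant and preserves (\ref{ell}) and (\ref{DW}).

By (\ref{DW}), if $r_0$ and $T$ are small, then $U(x,T-t)$ solves the unforced equation for $|x|<3r_0$ and $0\le t<T$. Set
\[
u(t,x)=\chi_0(x)U(x,T-t)+v(t)\chi_1(x).
\]
Here $\chi_0,\chi_1$ are smooth, radial and supported in $|x|<2r_0$. We take $\chi_0=1$ and $\chi_1=0$ for $|x|\le r_0$, and $\int\chi_1=1$. The vector $v(t)$ is chosen so that $\int u\,dx=0$.

Define $h$ as the left side of the equation in (\ref{eq}). It is supported in the annulus $r_0\le|x|\le2r_0$, where $u$ is regular up to $t=T$. So $h\in C^k([0,T]\times\overline\Om)$. Finally, (\ref{amp}) gives (\ref{rate}).\hfill$\square$

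\subsection{Removing the force}

To prove statement 2, we start from the solution just constructed on $\T^3$. We add components whose strain records the point $X=(t,x)$, so that the force can be written as a stress.

Since $\int u\,dx=0$, we have $\int h\,dx=0$. Bogovski\u\i's operator \cite[Section III.3]{Galdi} is a linear right inverse of the divergence on functions of mean zero. It preserves compact support and maps $W^{n,q}_0$ boundedly into $W^{n+1,q}_0$ for $1<q<\infty$. Applying it in a slightly larger annulus, we get $h=\dv H$ with $H=0$ near $x=0$. The form
\[
\omega=H:d\nabla u=\omega_0\,dt+\sum_{j=1}^3\omega_j\,dx_j
\]
is regular on $[0,T]\times\T^3$. Because $u$ and $h$ are equivariant, $\int\omega_j\,dx=-\int h\cdot\pa_ju\,dx=0$ for $j=1,2,3$.

For each of the six vectors $\xi=e_i$ and $\xi=e_i+e_j$ ($i<j$), let $a_\xi^1,a_\xi^2$ solve $a''+|\xi|^2(a'+a)=0$ with Cauchy data $(1,0)$ and $(0,1)$ at $t=T$. Let $\bar u=(\bar u^\nu)$ consist of the $24$ functions $a_\xi^i(t)\cos(\xi\cdot x)$ and $a_\xi^i(t)\sin(\xi\cdot x)$. Then
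\[
\bar u_{tt}-\Delta\bar u_t-\Delta\bar u=0 .
\]
If $T$ was chosen small, $\nabla\bar u$ embeds $I\times\T^3$ for some open interval $I\supset[0,T]$. Indeed, $a^1_\xi>0$ there, so the components with $a^1_\xi$ determine $x$, and then $a_\xi^2/a_\xi^1$ determines $t$.

We claim that there are a matrix field $\bar S$ and a function $\bar w$ with
\begin{equation}\label{out}
\dv\bar S=0,\qquad\omega+\bar S:d\nabla\bar u=d\bar w .
\end{equation}
Take rows $\bar S^\nu={\rm curl}\,\Psi^\nu$. With $x_0=t$ we have
\[
\bar S:d\nabla\bar u=\sum_{j=0}^3(\dv Z_j)\,dx_j,\qquad Z_j=\sum_\nu\Psi^\nu\times\nabla\pa_j\bar u^\nu .
\]
At every point the pairs $(\nabla^2\bar u^\nu,\nabla\bar u^\nu_t)$ span ${\rm Sym}(3)\times\R^3$. Products of a skew and a symmetric matrix span the traceless matrices. So by a pointwise linear choice of $\Psi$, with smooth coefficients, we can prescribe any $Z_0$ and any traceless matrix $(Z_1,Z_2,Z_3)$. We choose
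\[
w_1=\frac13\sum_{j=1}^3\pa_j\Delta^{-1}\omega_j,\qquad Z_j=w_1e_j-\nabla\Delta^{-1}\omega_j\quad(j=1,2,3).
\]
Next we put $\bar w=w_1+c(t)$, with $c(t)$ such that $\bar w_t-\omega_0$ has mean zero, and $Z_0=\nabla\Delta^{-1}(\bar w_t-\omega_0)$. This gives (\ref{out}).

Extend $\bar w$, $\bar S$, $H$ and $H:\nabla u$ to $I\times\T^3$, keeping the last two supported in the annulus. For $G$ near $\nabla\bar u([0,T]\times\T^3)$, let $X=X(G)$ be the parameter of the nearest point of the embedded manifold. Let $\bar\chi$ be a cut-off function supported in this neighbourhood and equal to $1$ in a smaller one. Define
\[
\mathcal C(F,G)=\bar\chi(G)\Big[\bar w(X)+\zeta(F/M)\,H(X):(F-\nabla u(X))+\bar S(X):(G-\nabla\bar u(X))\Big]
\]
and
\[
\widehat W(F,\bar F)=W(F)+\tfrac12|\bar F|^2+\mathcal C(F,\bar F/M).
\]
The last term is bounded, and its Hessian in $(F,\bar F)$ is $O(1/M)$ uniformly. So $\widehat W$ is uniformly convex for large $M$. For large $M$ we also have $\zeta(F/M)=1$ near all values that $\nabla u$ takes on the annulus. Hence (\ref{out}) gives, at the point $(\nabla u,M\nabla\bar u)$,
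\[
D_F\widehat W=DW(\nabla u)+H,\qquad D_{\bar F}\widehat W=M\nabla\bar u+M^{-1}\bar S .
\]
Therefore $(u,M\bar u)$ solves (\ref{eq}) with stored energy $\widehat W$ and $h=0$, and it satisfies (\ref{rate}).

To obtain (\ref{G}), add $\Theta(|\bar F|^p/M'')$ to $\widehat W$, with $M''$ so large that this term is constant near the range of $M\nabla\bar u$. This completes the proof of Theorem~\ref{th:3d}.\hfill$\square$

\begin{remark}{\rm
Statement 2 extends to every $d\ge3$ and all sufficiently large $N$, with a threshold independent of $d$. Let the solution be independent of the additional variables, and set the additional components equal to zero. Then add $(1+|F'|^2)^{p/2}$ to the energy, where $F'$ collects the new entries of the strain. In particular, blow-up occurs with $N=d$ when $d$ is large.}
\end{remark}

\end{document}
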